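# Tight Bounds for Liveness in Parameterized Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of liveness verification for leader contributor systems in terms of all three parameters: the number $L$ of leader states, the number $D$ of memory values, and the number $C$ of contributor states. Chini, Meyer, and Saivasan gave algorithms with running times $(L+D)^{O(L+D)}$ and $O^*(2^C)$, the same as for reachability. We improve both to $O^*(2^{O(\mu)})$, where $\mu=\min\{L\log D,\ D\log(2+C/D),\ C\}$. Under ETH, this is optimal for every ratio between the parameters.

The constants in the exponent separate liveness from reachability. We solve liveness in time $O^*\big(\binom{C}{\le 2D-2}\big)$, while $O^*\big(\binom{C}{\le D}\big)$ suffices for reachability. Under SETH, both bounds are optimal for $3\le D=o(C)$. In particular, for each fixed $D\ge3$, the exponent of the contributor size is exactly $2D-2$ for liveness and exactly $D$ for reachability. Without any hypothesis, we prove that liveness over $D$ values has the same exponent as reachability over $2D-2$ values.

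## 1 Introduction

This paper asks how much more it costs to verify liveness than reachability in the leader contributor model [9, 6]. In this model, one leader and any number of identical contributors access a shared memory cell. Reachability asks whether the leader can enter a final state. Liveness asks whether it can be in a final state infinitely often. For finite-state threads, both problems are NP-complete [6, 5].

Fine-grained complexity refines this picture by isolating the parameters responsible for the exponential running time. The natural ones are the number $L$ of leader states, the size $D$ of the data domain, and the number $C$ of contributor states. Chini, Meyer, and Saivasan [2] solved reachability in time $O^*(2^C)$. They gave lower bounds from the exponential time hypothesis (ETH) and from Set Cover, and they proved W[1]-hardness for $L$ alone and for $D$ alone. In [1], they solved liveness in the times $(L+D)^{O(L+D)}$ and $O^*(2^C)$. They concluded that, in these two parameterizations, the problems are a polynomial factor apart.

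The lower bounds that match these algorithms concern particular ratios between the parameters. They do not cover, for instance, a large contributor that communicates over a small domain. We treat all ratios. Write $B(C,k)=\sum_{i\le k}\binom Ci$, let $N$ be the number of states and transitions of the contributor, and put
$$\mu=\min\{L\log D,\ D\log(2+C/D),\ C\}.$$
The table summarizes our bounds. The last column gives the hypothesis under which they are optimal, where SETH is the strong form of ETH.

| Range | Reachability | Liveness | Hypothesis |
|---|---|---|---|
| all $L,D,C$ | $2^{\Theta(\mu)}$ | $2^{\Theta(\mu)}$ | ETH |
| $3\le D=o(C)$ | $B(C,D)$ | $B(C,2D-2)$ | SETH |
| fixed $D\ge3$ | $N^{D}$ | $N^{2D-2}$ | SETH |
| $D=C$ | $2^C$ | $2^C$ | SETH |

Our first contribution is the liveness algorithm with running time $O^*(B(C,2D-2))$. It follows two contributors per value. One writes the value for the first time, and the other reaches a cycle on which it writes the value forever. One value can be left out, since the order of events stops mattering once the contributors can write everything.

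Our second contribution shows that both contributors are needed. A single construction lets $D$ values enforce $D$ independent checks in a reachability instance and $2D-2$ checks in a liveness instance. Under SETH, liveness thus costs almost the square of reachability. The construction can be reversed, which gives an unconditional equivalence between liveness over $D$ values and reachability over $2D-2$ values.

The same construction yields the ETH bound for all triples of parameters. To match it for small leaders, we add a search tree algorithm with running time $O^*(D^{O(L)})$.

**Related Work.** Following one contributor per value goes back to Hague [9] and to the Simulation Lemma of Esparza, Ganty, and Majumdar [6]. Our bound $B(C,D)$ for reachability is a direct implementation of that lemma. The copycat argument also comes from [6]. Durand-Gasselin et al. [5] point out that the Simulation Lemma does not extend to infinite computations. They work with arbitrary sets of contributor states instead, as does [1]. Liveness for pushdown threads is studied in [5, 8].

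We take interfaces from [1], and our cycle test is a variant of the fixed point iteration given there. Summarizing the loops of the leader is the idea behind the witnesses of [2, 1].

Our lower bounds are related to those for intersecting $k$ automata. Fernau and Krebs [7] exclude time $n^{o(k)}$ under ETH, and Wehar [12] excludes $n^{k-\epsilon}$ under SETH. Chistikov and Rino [3] treat dense automata, moving the components of the product one at a time as we do. In our setting, a contributor can miss a write, and every check must be reported through one of the few memory values. Splitting the variables of a formula into groups and coding assignments by sets of equal size are standard techniques [13, 4].

## 2 Leader Contributor Systems and the Verification Problems

We use the model of [1] and recall the hypotheses behind our lower bounds.

**Leader Contributor Systems.** A system $(\mathbb D,a^0,P_L,P_C)$ has a finite domain $\mathbb D$, an initial value $a^0$, a leader $P_L$, and a contributor $P_C$. The threads are finite automata with state sets $Q_L,Q_C$ and initial states $q_L^0,q_C^0$. Their transitions are labeled by writes $!a$, reads $?a$, or $\varepsilon$. A read $?a$ is *executable* only if the memory holds $a$. The other transitions are always executable, and $!a$ sets the memory to $a$.

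A configuration consists of a leader state, a memory value, and the states of finitely many contributors. In a step, one thread takes an executable transition. The number of contributors is arbitrary, but constant along a computation. A computation is *initialized* if it starts with memory $a^0$ and all threads in their initial states. It *ends in* $(q,a)$ if these are its last leader state and memory value. We write $V(\rho)$ for the set of values that contributors write in a computation $\rho$.

The parameters are $L=|Q_L|$, $D=|\mathbb D|$, and $C=|Q_C|$. By adding an unused value, we assume $D\ge2$.

**Reachability and Liveness.** Both problems take a system and a set $F\subseteq Q_L$.

> *Leader Contributor Reachability* (LCR). Does some initialized computation bring the leader into $F$?
>
> *Leader Contributor Liveness* (LCL). Does some infinite initialized computation have infinitely many configurations with the leader in $F$?

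We call a computation of the second kind *live*. As in [1], the leader is not required to keep moving.

**Fine-Grained Complexity.** Running times refer to the word RAM, and $O^*$ hides factors polynomial in the input size. Logarithms are binary. We use $B(C,k)\le(eC/k)^k$ for $1\le k\le C$.

ETH states that 3-SAT with $n$ variables has no $2^{o(n)}$-time algorithm. SETH states that there is no $\delta>0$ such that $\kappa$-SAT can be solved in time $O(2^{(1-\delta)n})$ for every $\kappa$ [10].

We need the *Sparsification Lemma* [11]. For all $\kappa$ and $\eta>0$ there is a $c$ with the following property. In time $O^*(2^{\eta n})$, a $\kappa$-CNF on $n$ variables can be written as a disjunction of at most $2^{\eta n}$ many $\kappa$-CNFs on these variables, each with at most $cn$ clauses. Consequently, ETH also excludes time $2^{o(m)}$ for 3-CNFs with $m$ clauses.

## 3 Dividing the Complexity along Three Parameters

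We state the results here and develop them in Sections 4 to 6. The first theorem collects the algorithms.

**Theorem 1.** *LCL and LCR can be solved in the respective times*
$$O^*\big(\min\{(D+1)^{2L},\,B(C,2D-2)\}\big)\quad\text{and}\quad O^*\big(\min\{(D+1)^{2L},\,B(C,D)\}\big).$$
*For fixed $D\ge3$, they can be solved in the times $O(L^3N^{2D-2})$ and $O(L^3N^D)$. For $D=2$, time $O(L^3N)$ suffices for both.*

Since $B(C,2D)$ is at most $2^C$ and at most $2^{O(D\log(2+C/D))}$, both running times are $O^*(2^{O(\mu)})$. This is optimal however the parameters grow, as long as it is not already polynomial.

**Theorem 2.** *Let $(L_n,D_n,C_n)$ be a sequence of parameters, computable in time $2^{o(n)}$, with $\mu(L_n,D_n,C_n)=\Theta(n)$ and $L_n+D_n+C_n=2^{o(n)}$. Assuming ETH, neither LCL nor LCR can be solved in time $O^*(2^{o(\mu)})$ on the instances with these parameters.*

Under SETH we obtain the constants as well. Call a function $d:\mathbb N\to\mathbb N$ *admissible* if it is computable in time polylogarithmic in its argument, $3\le d(C)=o(C)$, and $d(C)\le d(C+1)\le d(C)+1$. Every constant $d\ge3$ is admissible.

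**Theorem 3.** *Assume SETH and let $0<\epsilon<1$.*

*(a) Let $d$ be admissible. On instances with $D=d(C)$ and $N\le2C$, LCL cannot be solved in time $B(C,2D-2)^{1-\epsilon}\cdot2^{o(L)}$, and LCR cannot be solved in time $B(C,D)^{1-\epsilon}\cdot2^{o(L)}$.*

*(b) On instances with $D=C$, neither problem can be solved in time $O^*(2^{(1-\epsilon)C})$.*

Part (b) derives from SETH a bound that [2] derives from the Set Cover hypothesis. Part (a), applied to constant $d$, combines with Theorem 1 as follows.

**Corollary 4.** *Assume SETH and fix $D\ge3$. The least $e$ for which there is an $L^{O(1)}N^e$-time algorithm is $2D-2$ for LCL and $D$ for LCR.*

Hence no polynomial of fixed degree bounds the overhead of liveness over reachability. This is consistent with [1, Theorem 1], whose proof needs a reachability algorithm that lists all interfaces. For arbitrary reachability algorithms, the following takes its place.

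**Theorem 5.** *Fix $D\ge3$ and $e\ge1$. LCL over $D$ values can be solved in time $L^{O(1)}N^e$ if and only if LCR over $2D-2$ values can.*

## 4 Certifying Cycles by Few States

We show that a live computation is certified by few contributor states. Proofs for this section are in Appendix A.

**Interfaces.** An *interface* is a triple $(S,q,a)$ with $S\subseteq Q_C$, $q\in Q_L$, and $a\in\mathbb D$. It is *realizable* if, for every $n$, some initialized computation ends in $(q,a)$ with at least $n$ contributors in each state of $S$. The initial interface is $I^0=(\{q_C^0\},q_L^0,a^0)$.

Let $W(S)$ be the set of values $b$ such that some state of $S$ has an outgoing $!b$-transition. There are three kinds of *moves* from $(S,q,a)$. In the first two, the transition must be executable at $a$, and $a'$ is the resulting memory value.

1. A leader transition $q\to q'$ leads to $(S,q',a')$.
2. A contributor transition $p\to p'$ with $p\in S$ leads to $(S\cup\{p'\},q,a')$ or to $((S\setminus\{p\})\cup\{p'\},q,a')$.
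3. A *reset* to $b\in W(S)$ leads to $(S,q,b)$.

Let $R$ be the set of states reachable from $q_C^0$ in the transition graph of $P_C$.

**Lemma 6.** *The interface $I^0$ is realizable, and moves preserve realizability. If $(S,q,a)$ is realizable and $W(S)=\mathbb D$, then $(R,q,a)$ is realizable.*

**Patterns.** Let $Y_a$ be the set of contributor states on a nonempty cycle with labels in $\{\varepsilon,?a\}$. For $\Gamma\subseteq\mathbb D$, let $Z_b(\Gamma)$ be the set of contributor states from which some cycle starts with $!b$ and reads only values in $\Gamma$.

The graph $M$ has vertex set $Q_L\times\mathbb D$. Its edges are the executable leader transitions and all resets $(q,a)\to(q,b)$. An edge *writes* $b$ if it is a leader transition $!b$ or a reset to $b$. For a walk $\pi$, let $\Gamma_\pi$ be the set of values written along it.

**Definition 7.** A *pattern* at $(q,a)$ is a family of subsets of $Q_C$ that is either $\{Y_a\}$ or
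$$\{Z_b(\Gamma_\pi)\mid \pi\text{ contains a reset to }b\}$$
for a nonempty closed walk $\pi$ at $(q,a)$ in $M$. An interface $(S,q,a)$ is *recurrent* if $S$ meets every member of some pattern at $(q,a)$.

A recurrent interface need not contain whole contributor cycles. One state per value is enough.

**Lemma 8.**

*(a) If $(S,q,a)$ is realizable and recurrent and $q\in F$, there is a live computation.*

*(b) If there is a live computation, then some finite initialized computation $\rho$ ends in a pair $(q,a)$ with $q\in F$ and has the following property. There is a pattern at $(q,a)$ with at most $\max\{1,|V(\rho)|\}$ members, each containing a state that occurs in $\rho$.*

*(c) Recurrence can be decided in polynomial time. For fixed $D$, all sets $Y_a$ and $Z_b(\Gamma)$ can be computed in time $O(N)$, and the test takes time $O(L^2)$ once we know which of them $S$ meets.*

## 5 Finding Prefixes

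It remains to search for realizable interfaces. We give two algorithms, which together prove Theorem 1. Missing proofs are in Appendix B.

### 5.1 Tracking Few Contributors

Let $G_k$ be the graph whose vertices are the interfaces with $|S|\le k$ and whose edges are the moves between them.

**Lemma 9.** *Let $\rho$ be an initialized computation ending in $(q,a)$, and let $X$ be a set of contributor states occurring in $\rho$. If $k\ge\max\{1,|V(\rho)|+|X|\}$, then $G_k$ has a path from $I^0$ to an interface $(S,q,a)$ with $X\subseteq S$ and $V(\rho)\subseteq W(S)$.*

**Proposition 10.** *Let $k=D$ for LCR and $k=2D-2$ for LCL. Each problem can be solved in time $O^*(B(C,k))$, and in time $O(L^3N^k)$ for fixed $D$.*

*Proof.* Compute the interfaces reachable from $I^0$ in $G_k$. For LCR, accept if one of them has its leader state in $F$. This is correct by Lemma 6 and by Lemma 9 with $X=\emptyset$.

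For LCL, consider each reachable $(S,q,a)$ with $q\in F$. Replace $S$ by $R$ if $W(S)=\mathbb D$, and accept if the interface is recurrent. Lemmas 6 and 8(a) give soundness.

For completeness, take $\rho$ and the pattern from Lemma 8(b). Form $X$ by choosing from each member a state that occurs in $\rho$. Note that $X\subseteq R$.

- If $|V(\rho)|\le D-1$, then $|V(\rho)|+|X|\le2D-2$. Lemma 9 gives a reachable $(S,q,a)$ with $X\subseteq S$.
- If $V(\rho)=\mathbb D$, apply Lemma 9 with the empty set in place of $X$, using $D\le 2D-2$. It gives a reachable $(S,q,a)$ with $W(S)=\mathbb D$, so we test $(R,q,a)$.

In both cases the tested set contains $X$, and the algorithm accepts.

The graph has at most $LD\cdot B(C,k)$ vertices, each handled in polynomial time. For fixed $D$, there are $O(LC^k)$ vertices. Each contributor transition is used at $O(LC^{k-1})$ of them. All other work takes time $O(L^2)$ per vertex, after $O(N)$ preprocessing. ∎

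### 5.2 Exploiting a Small Leader

The second algorithm treats a period between two writes as a single step. Let $f_b(S)$ be the set of contributor states reachable from $S$ by paths, possibly empty, with labels in $\{\varepsilon,?b,!b\}$. Write $q\Rightarrow_b q'$ if the leader has a path, possibly empty, from $q$ to $q'$ with labels in $\{\varepsilon,?b\}$.

The edge-labeled graph $H$ has the vertices $Q_L\cup\{\iota\}$ and the following edges:

- a *free* edge $\iota\xrightarrow{a^0}q'$ if $q_L^0\Rightarrow_{a^0}q'$;
- a *free* edge $q\xrightarrow{b}q'$ if the leader has a transition $q\xrightarrow{!b}q''$ with $q''\Rightarrow_bq'$;
- a *guarded* edge $q\xrightarrow{b}q'$ if $q\Rightarrow_bq'$.

A $b$-edge is *enabled at* $S$ if it is free or $b\in W(S)$. An enabled edge $v\xrightarrow{b}v'$ takes the pair $(v,S)$ to $(v',f_b(S))$. An interface $(S,q,b)$ is an *outcome* if $(q,S)$ is reached from $(\iota,\{q_C^0\})$ by a nonempty sequence of such steps whose last label is $b$.

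**Lemma 11.** *Every outcome is realizable. If an initialized computation $\rho$ ends in $(q,a)$, then some outcome $(S,q,a)$ contains all contributor states occurring in $\rho$.*

After exhausting its strongly connected component, the leader has to enter a state it has never visited. The order of these states can be recovered from the sizes of the sets $W(S)$. This yields the following bound.

**Proposition 12.** *LCR and LCL can be solved in time $O^*((D+1)^{2L})$. For $D=2$, they can be solved in time $O(L^3N)$.*

## 6 Hardness via Listeners

Our reductions pass through an intersection problem in which each automaton sees part of a common message. Proofs for this section are in Appendix C.

### 6.1 From Listeners to Leader Contributor Systems

Fix an alphabet $\Sigma$ and numbers $u,s\ge1$. A *message* is a word in $\Sigma^{us}$, divided into $u$ blocks of length $s$.

A *speaker* is an automaton with layers $0,\dots,us$ whose transitions read a letter and lead to the next layer. Its first and last layers consist of the initial and the accepting state, respectively. The *free* speaker has $us+1$ states and accepts all messages.

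A *listener* consists of a set $J\subseteq[1..u]$ with $u\in J$ and a nondeterministic automaton that reads the blocks in $J$ from left to right. It has layers $0,\dots,|J|s$, with its initial states in the first and its accepting states in the last. Letter transitions lead to the next layer. Any $\varepsilon$-transitions stay in their layer and form no cycle.

A *listener system* consists of a speaker and $k$ listeners. It is *solvable* if all of them accept a common message.

**Lemma 13.** *Consider a listener system whose speaker has $Q'$ states and whose $k$ listeners have $Q$ states and $E$ transitions in total. Let $D\ge|\Sigma|+1$ if $u=1$, and $D\ge|\Sigma|+u+2$ otherwise. In time linear in its size, we can construct*

- *an LCR instance, provided $2\le k\le D$, and*
- *an LCL instance, provided $k$ is even and $4\le k\le2D-2$,*

*that is positive if and only if the system is solvable. It has $D$ values, at most $2Q'+2$ leader states, $O(Q)$ contributor states, and $O(Q+E)$ contributor transitions.*

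The leader writes the message with markers between the letters, and contributors play the listeners. For reachability, each listener reports success by the first contributor write of its own value. For liveness, a second group of listeners reuses these values. Their success lets them keep the values circulating forever.

### 6.2 From Formulas to Listeners

For Theorem 2, the message is an assignment, and each listener checks a group of clauses.

**Proposition 14.** *There is a constant $\gamma>0$ with the following property. Given $L,D,C$ in unary and a 3-CNF with at most $\gamma\mu(L,D,C)$ clauses, we can construct in polynomial time an LCR instance and an LCL instance with exactly these parameters. Each is positive if and only if the formula is satisfiable.*

Theorem 2 follows. For a formula with $m$ clauses, choose $n=O(m)$ with $\gamma\mu(L_n,D_n,C_n)\ge m$. The instance is built in time $2^{o(m)}$, and an $O^*(2^{o(\mu)})$-time algorithm would decide it in time $2^{o(m)}$.

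For Theorem 3(a), we cannot afford to store a variable in several listeners. Each listener therefore guesses its own group of variables, and the message says which literals are true.

### 6.3 From Leader Contributor Systems to Listeners

Theorem 5 needs a converse to Lemma 13. The speaker describes a run of the leader, and the listeners play the tracked contributors.

**Lemma 15.** *Fix $D$. Given a system, a pair $(q,a)$, a set $V\subseteq\mathbb D$, and a family $\mathcal T$ of at most $D$ subsets of $Q_C$, we can construct a listener system in time $L^{O(1)}N$. It has $u=1$, $\Sigma=\{0,1\}$, a speaker of size $L^{O(1)}$, and $|V|+|\mathcal T|$ listeners. Moreover:*

*(a) If it is solvable, there is a realizable $(S,q,a)$ such that $V\subseteq W(S)$ and $S$ meets every member of $\mathcal T$.*

*(b) It is solvable if some initialized computation $\rho$ ends in $(q,a)$, has $V(\rho)=V$, and visits every member of $\mathcal T$.*

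## 7 Conclusion

We showed that liveness and reachability in leader contributor systems have complexity $2^{\Theta(\mu)}$ under ETH, up to polynomial factors, for all ratios between the parameters. The constants in the exponents differ. For fixed $D\ge3$, liveness over $D$ values is equivalent to reachability over $2D-2$ values, and SETH gives the exact exponents.

We did not determine the constant in front of $\mu$ everywhere. Our SETH bounds do not cover the range $D=\Theta(C)$ with $D<C$, nor instances where $L\log D$ is the smallest term of $\mu$. There, our bounds match only up to a constant factor in the exponent.

## References

1. P. Chini, R. Meyer, and P. Saivasan. Complexity of liveness in parameterized systems. In *FSTTCS*, LIPIcs 150, 37:1–37:15, 2019.
2. P. Chini, R. Meyer, and P. Saivasan. Fine-grained complexity of safety verification. In *TACAS*, 2018. Full version: arXiv:1802.05559.
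3. D. Chistikov and N. Rino. Intersecting dense automata. arXiv:2605.20421, 2026.
4. M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi, S. Saurabh, and M. Wahlström. On problems as hard as CNF-SAT. *ACM Trans. Algorithms* 12(3), 2016.
5. A. Durand-Gasselin, J. Esparza, P. Ganty, and R. Majumdar. Model checking parameterized asynchronous shared-memory systems. In *CAV*, 2015.
6. J. Esparza, P. Ganty, and R. Majumdar. Parameterized verification of asynchronous shared-memory systems. In *CAV*, 2013.
7. H. Fernau and A. Krebs. Problems on finite automata and the exponential time hypothesis. *Algorithms* 10(1), 2017.
8. M. Fortin, A. Muscholl, and I. Walukiewicz. On parametrized verification of asynchronous, shared-memory pushdown systems. arXiv:1606.08707, 2016.
9. M. Hague. Parameterised pushdown systems with non-atomic writes. In *FSTTCS*, 2011.
10. R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62(2), 2001.
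11. R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4), 2001.
12. M. Wehar. *On the Complexity of Intersection Non-Emptiness Problems.* PhD thesis, University at Buffalo, 2017.
13. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theor. Comput. Sci.* 348(2–3), 2005.

## A Proofs of Section 4

### Proof of Lemma 6

The claim for $I^0$ is clear. For a move, start with $2n$ contributors in each state of $S$, where $n\ge1$. A leader move is executed directly. For a contributor move, $n$ contributors in $p$ take the transition in succession, which is possible because it remains executable. For a reset, one contributor writes $b$. Afterwards, each state of the new set holds at least $n$ contributors.

Now let $W(S)=\mathbb D$. Idle contributors can be added to any computation, so we may assume $q_C^0\in S$. Add the states of $R$ one at a time by contributor moves, preceding each read by a reset to the required value. Finish with a reset to $a$. ∎

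### Proof of Lemma 8

**(a)** For the pattern $\{Y_a\}$, one contributor runs through its cycle forever. Otherwise, let $\pi$ be the closed walk defining the pattern. If $\pi$ has no reset, the leader repeats it alone.

Assume that $\pi$ has a reset. For each reset value $b$, fix $p_b\in S\cap Z_b(\Gamma_\pi)$ and a corresponding cycle of length at most $C$. Reach $(q,a)$ with $C|\pi|$ contributors in each $p_b$. We execute $\pi$ repeatedly and call each repetition a round.

A reset to $b$ is performed by a contributor waiting in $p_b$, which thereby enters its cycle. In each later round, it takes the next transition of the cycle, until it is back in $p_b$. These transitions are scheduled as follows.

- A read of $c\in\Gamma_\pi$ is placed directly after an edge of $\pi$ that writes $c$.
- A write or $\varepsilon$-transition is placed directly before a writing edge of $\pi$, after any reads placed in the same gap. That edge is executable at every memory value and overwrites the memory, so $\pi$ is not disturbed.

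At most $|\pi|$ contributors leave in each round, and each is away during at most $C$ rounds. So a contributor is available for every reset. The computation continues forever, and the leader is in $q$ after every round.

**(b)** A live computation has only finitely many distinct configurations. Hence it begins with $\rho=c^0\to^*c\to^+c$, where $c$ has a leader state $q\in F$. Let $a$ be the memory value of $c$.

Suppose that the cycle $c\to^+c$ contains no write and no leader step. Then some contributor moves along a cycle with labels in $\{\varepsilon,?a\}$, and we take the pattern $\{Y_a\}$.

Otherwise, keep the leader steps of the cycle, turn contributor writes into resets, and drop the other steps. This gives a nonempty closed walk $\pi$ at $(q,a)$ in $M$. Its pattern has at most $|V(\rho)|$ members.

Suppose that a contributor writes $b$ from state $p$ on the cycle. As the cycle contains a write and returns to $c$, every memory value on it belongs to $\Gamma_\pi$. Going once around the cycle, the contributor returns to $p$ and reads only such values. Hence $p\in Z_b(\Gamma_\pi)$.

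**(c)** Each set $Y_a$ or $Z_b(\Gamma)$ is obtained from the strongly connected components (SCCs) of a subgraph of $P_C$, in time $O(N)$. The pattern $\{Y_a\}$ is tested directly.

For the other patterns, let $M(\Gamma)$ be $M$ with resets to $b$ allowed only if $S\cap Z_b(\Gamma)\ne\emptyset$. Let $\Phi(\Gamma)$ be the set of values written by edges inside the SCC of $(q,a)$ in $M(\Gamma)$. The operator $\Phi$ is monotone. Iterating it from $\mathbb D$ gives its greatest fixed point $\Gamma^*$ within $D+1$ evaluations. We accept if $(q,a)$ lies on a nonempty closed walk in $M(\Gamma^*)$.

If we accept, take a closed walk $\pi$ through all edges of that SCC. Then $\Gamma_\pi=\Phi(\Gamma^*)=\Gamma^*$, so $S$ meets every member of its pattern.

Conversely, suppose that $S$ meets every member of the pattern of some $\pi$. Then $\pi$ lies in $M(\Gamma_\pi)$, so $\Gamma_\pi\subseteq\Phi(\Gamma_\pi)$. It follows that $\Gamma_\pi\subseteq\Gamma^*$, and $\pi$ lies in $M(\Gamma^*)$.

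For fixed $D$, the graph $M$ has size $O(L^2)$, which gives the stated time. ∎

## B Proofs of Section 5

### Proof of Lemma 9

We use at most $k$ tokens, all starting in $q_C^0$. Each follows one contributor of $\rho$ up to a stopping time and then stays where it is.

- The token for $b\in V(\rho)$ follows the first contributor to write $b$. It stops just before that write.
- The token for $p\in X$ follows a contributor that visits $p$. It stops there.

If there are no such tokens, we keep one in $q_C^0$. We simulate $\rho$ in $G_k$, letting $S$ be the set of states that hold a token.

Leader steps become leader moves. When a contributor takes a transition, the tokens still following it take this transition one after another. These are contributor moves. If the transition writes $b$, we also perform a reset to $b$. This is allowed because the token for $b$ has already stopped in a state that can write $b$.

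After each step, the leader state and the memory agree with $\rho$. At the end, all tokens have stopped, so $X\subseteq S$ and $V(\rho)\subseteq W(S)$. ∎

### Proof of Lemma 11

A step along a $b$-edge is a sequence of moves. Unless it leaves $\iota$, it begins with a leader write or a reset. The remaining leader moves, and the contributor moves producing $f_b(S)$, keep the memory at $b$. By Lemma 6, outcomes are realizable.

Conversely, cut $\rho$ before every write. The first segment, possibly empty, gives an edge from $\iota$. A segment starting with a leader write gives a free edge, and one starting with a contributor write gives a guarded edge.

In a segment with memory value $b$, contributors only use the labels $\varepsilon,?b,!b$. By induction, the current set therefore contains all contributor states seen so far. In particular, it enables each guarded edge when that edge is needed. ∎

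### Proof of Proposition 12

Let $H(S)$ be the subgraph of edges enabled at $S$. It depends only on $W(S)$ and grows with $S$. Let $K(v,S)$ be the SCC of $v$ in $H(S)$.

Call $(v,S)$ *saturated* if $f_b(S)=S$ for every label $b$ of an edge of $H(S)$ inside $K(v,S)$. If some edge violates this, following a closed walk from $v$ through that edge enlarges $S$. Repeating this at most $C$ times, with a fixed rule for the choices, gives a reachable saturated pair $\mathrm{sat}(v,S)$ whenever $(v,S)$ is reachable.

**The search tree.** The root is $(\iota,\{q_C^0\})$, which is saturated. A node $(v,S)$ has a child $\mathrm{sat}(v',f_b(S))$ for each pair $(b,v')$ such that $H(S)$ has a $b$-edge from $K(v,S)$ to a vertex $v'\notin K(v,S)$. Walks inside $K(v,S)$ leave $S$ unchanged, so all nodes are reachable pairs.

Every reachable pair $(v',S')$ is *covered* by a node $(v,S)$, meaning that $v'\in K(v,S)$ and $S'\subseteq S$. This follows by induction. An edge enabled at $S'$ is enabled at $S$. If it stays in $K(v,S)$, the same node covers the successor, by saturation. Otherwise a child does.

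For each node $(v,S)$ and each $b$-edge of $H(S)$ from $K(v,S)$ to some $q$, we list the outcome $(f_b(S),q,b)$. By covering, for every outcome $(S',q,b)$ we list some $(S'',q,b)$ with $S'\subseteq S''$.

For LCR, we look for a listed outcome with $q\in F$. For LCL, we also require it to be recurrent. Lemmas 8 and 11 give correctness.

**Counting the nodes.** Consider a path $(v_0,S_0),\dots,(v_r,S_r)$ from the root, with labels $b_1,\dots,b_r$. For $i<j$, the vertex $v_i$ reaches $v_{j-1}$ in $H(S_{j-1})$, and $v_{j-1}$ reaches $v_j$. Since $v_j\notin K(v_{j-1},S_{j-1})$, we get
$$v_j\text{ does not reach }v_i\text{ in }H(S_{j-1}).\tag{1}$$
In particular, the vertices are distinct. Encode the path by the partial map on $Q_L$ that sends $v_j$ to $(b_j,|W(S_{j-1})|)$ for $j\ge1$.

We show that the code determines the path. Suppose that the path is known up to $(v_i,S_i)$. If no coded vertex remains, the path ends. Otherwise, the remaining vertices with second component $|W(S_i)|$ are $v_{i+1},\dots,v_j$ for some $j$, and $H(S_i)=\dots=H(S_{j-1})$. In this graph, $v_{i+1}$ reaches all the others. By (1), none of the others reaches $v_{i+1}$. This identifies $v_{i+1}$, and with it $b_{i+1}$ and $S_{i+1}$.

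Hence there are at most $(1+D(D+1))^L\le(D+1)^{2L}$ nodes. Each takes polynomial time.

**Two values.** The maps $f_b$ are idempotent, and the first label is always $a^0$. For $D=2$, the set of an outcome thus depends only on the number $j$ of maximal runs of equal labels. Call it $S_j$. These sets form a chain that is constant from $j=C$ on.

We compute the chain incrementally in time $O(N)$, scanning the transitions of each state once per value. We also record the first $j$ at which $S_j$ meets each $Y_a$, each $Z_b(\Gamma)$, and the set of states that can write $b$. Then we search the $O(LC)$ triples $(\min\{j,C\},q,b)$, spending time $O(L^2)$ on each by Lemma 8(c). ∎

## C Proofs of Section 6

### Proof of Lemma 13

**The message.** Regard $\Sigma$ as a subset of $\mathbb D$, and choose markers $m_0,\dots,m_{us}$ outside $\Sigma$. If $u=1$, all markers are equal. Otherwise, the *delimiters* $m_0,m_s,\dots,m_{us}$ are distinct, and all remaining markers share one further value. Put $a^0=m_0$ and $\#=m_{us}$. For a message $x$, let
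$$w(x)=m_0\,x_1\,m_1\cdots x_{us}\,m_{us}.$$
The leader runs the speaker and writes $x_j$ and then $m_j$ for its $j$-th letter. This takes two states per speaker state.

Obtain $w_J(y)$ from $w(y)$ by keeping only the blocks in $J$, together with the markers inside and around them. Adjacent letters of $w_J(y)$ differ, and the last one is $\#$. We use the following fact.

$(*)$ *If $w_J(y)$ is a subsequence of a prefix of $w(x)$, then this prefix is all of $w(x)$, and $y$ agrees with $x$ on the blocks in $J$.*

For $u=1$, this holds because the two words have equal length. For $u\ge2$, each delimiter occurs once in $w(x)$. So each kept block must be embedded into the corresponding block of $w(x)$, which has the same length. The last block is among them.

**The listeners.** The contributor has $k$ parts, entered from $q_C^0$ by $\varepsilon$-transitions. Part $i$ runs listener $i$ and reads $w_{J_i}(y)$, where $y$ consists of the letters that the listener chooses. The markers around a letter depend only on the layer, so two auxiliary states per listener state suffice. From the accepting states, $\varepsilon$-transitions lead to a state $e_i$. Contributors will write only after passing some $e_i$.

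*Claim.* Consider an initialized computation in which no contributor writes $\#$, except possibly in the last step. If a contributor reaches $e_i$, then the leader has already produced a complete word $w(x)$, and the speaker and listener $i$ accept $x$.

To prove it, suppose first that a contributor finishes reading $w_{J_i}(y)$ before any contributor has written. Adjacent letters differ, so this word is a subsequence of the memory contents produced by the leader so far. By $(*)$, the leader has finished, and $y$ agrees with $x$ on $J_i$.

This applies in particular to the first contributor that writes. So all contributor writes come after the last leader write. Once one has occurred, the memory does not hold $\#$ before the last step, and nobody can finish reading any more. Thus the first case is the only one, which proves the claim.

The last leader write is $\#$. So in such a computation, every value other than $\#$ that is read after $e_i$ was written by a contributor.

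**Reachability.** Choose distinct values $b_1,\dots,b_k$ with $b_k=\#$. After $e_i$, part $i$ performs $?b_{i-1}$ and then $!b_i$, where part $1$ omits the read. After $w(x)$, the leader performs $?b_1$ and $?\#$ and enters its only final state.

If $x$ is a solution, use one contributor per part. They read the required letters of $w(x)$ as these appear, and then write $b_1,\dots,b_k$ in turn. The leader reads the first and the last of these values.

Conversely, if the leader reaches its final state, some contributor has written $\#$. Cut the computation after the first such write. It comes from part $k$, which has read $b_{k-1}$ from a contributor of part $k-1$, and so on down to part $1$. Hence all $e_i$ were reached, and by the claim $x$ is a solution.

**Liveness.** Write $k=2r$, so that $2\le r\le D-1$. Choose distinct values $b_1,\dots,b_r$ different from $\#$. Parts $1,\dots,r$ end as above. With $b_0=b_r$, part $r+i$ ends in
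$$e_{r+i}\xrightarrow{?b_r}g_i,\qquad g_i\xrightarrow{?b_{i-1}}g_i'\xrightarrow{!b_i}g_i .$$
The leader stops after $w(x)$, in its only final state. No contributor writes $\#$, so the claim applies to all computations.

If $x$ is a solution, let one contributor per part reach $e_i$. The first $r$ of them write $b_1,\dots,b_r$. The others all read $b_r$ and then traverse their loops in cyclic order forever. This computation is live.

Conversely, consider an infinite computation. The $r$ loops are the only cycles in the two automata, and there are finitely many contributors. So some contributor traverses the loop at some $g_i$ infinitely often.

Its write of $b_i$ erases $b_{i-1}\ne b_i$, so $b_{i-1}$ is written infinitely often. Only the cyclically preceding loop can do this. Repeating the argument shows that all loops are used. Thus $e_{r+1},\dots,e_{2r}$ are reached, and $b_r$ is written by a contributor.

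The parts above $r$ write only after reading $b_r$ from a contributor. Up to and including the first contributor write of $b_r$, therefore, only parts $1,\dots,r$ write. As for reachability, it follows that $e_r,\dots,e_1$ are reached. By the claim, $x$ is a solution. ∎

### Proof of Proposition 14

Let the formula have $m\le\gamma\mu$ clauses, and add unused variables so that there are exactly $3m$.

If $m\le\log(L+D+C)$, solve the formula by brute force in polynomial time. Output a leader with an $\varepsilon$-loop at its initial state, and make this state final if the formula is satisfiable. Here and below, we reach the exact parameters by adding isolated states and unused values.

Otherwise, $m$ exceeds both $\log D$ and $\log(2+C/D)$. From $m\le\gamma\mu$ we get $L,D\ge1/\gamma$. For small $\gamma$, we may therefore assume that $L$, $D$, and $m$ exceed any given constant.

Let $k$ be the largest even number that is at most $\min\{m,D/2\}$, and put
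$$h=\lceil m/k\rceil,\quad\beta=\lfloor\tfrac12\log D\rfloor,\quad\ell=\lceil3m/\beta\rceil,\quad u=\min\{k,\ell\},\quad s=\lceil\ell/u\rceil .$$
Then $\ell\le us\le2\ell$ and $s\le3h$. Take $\Sigma=\{0,1\}^\beta$ and the free speaker. A message encodes an assignment, with $\beta$ variables per letter.

Split the clauses into $k$ groups of size at most $h$, one per listener. A listener reads the last block and the at most $3h$ blocks containing its variables. It remembers which of its clauses are satisfied so far, and accepts if all are. It has $O(h^22^h)$ states. The listener system is solvable exactly when the formula is satisfiable.

We apply Lemma 13 and check the three parameters.

- *Domain.* We have $4\le k\le D$ and $|\Sigma|+u+2\le\sqrt D+D/2+2\le D$.
- *Leader.* Since $\beta\ge\frac14\log D$, the number of states is at most $2us+4\le12m/\beta+8\le48\gamma L+8\le L$.
- *Contributor.* There are at most $k2^{ch}$ states, for an absolute constant $c$. If $m\le D/2$, then $h\le2$, and this number is $O(m)=O(\gamma C)$, which is at most $C$. If $m>D/2$, then $k\ge D/4$, so $h\le8m/D\le8\gamma\log(2+C/D)$. Moreover, $C\ge m/\gamma\ge2D$. For $8c\gamma\le1$ we obtain $k2^{ch}\le\frac D2(2+C/D)\le C$. ∎

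### Proof of Theorem 3(a)

Let $k=k(C)$ be $d(C)$ for LCR and $2d(C)-2$ for LCL. Suppose that the excluded algorithm exists. We may take $\epsilon$ rational and put $\eta=\epsilon/4$.

Given a $\kappa$-CNF on $n$ variables, apply the Sparsification Lemma with $\eta$. It suffices to treat each of the resulting $2^{\eta n}$ formulas, which have $m\le cn$ clauses. Constants hidden below may depend on $\kappa$ and $c$.

**Parameters.** Put $h=h(C)=\lfloor(1-\eta)\log(C/k)\rfloor$, and choose the least $C$ with $kh\ge n$. As $n$ grows, so do $C$ and $h$, because $k=o(C)$.

Passing from $C-1$ to $C$ increases $h$ by at most $1$ and $k$ by at most $2$. If $d$ is bounded, $k$ is eventually constant. By minimality of $C$, we get $kh=(1+o(1))n$. Hence
$$\log B(C,k)\le k\log(eC/k)\le\frac{(1+o(1))\,n}{1-\eta}.\tag{2}$$
Since $k\ge3$ and $\eta\le1/4$, we also have $C\le k2^{(h+1)/(1-\eta)}\le2^{n/2}$ for large $n$.

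Let $D=d(C)$ and $u=\max\{1,D-4\}$, so that $k/10\le u\le k$. Repeat literals and clauses until there are $u\lceil m/u\rceil$ clauses with exactly $\kappa$ literals each. Put $s=\kappa\lceil m/u\rceil=O(h)$.

**The listener system.** Take $\Sigma=\{0,1\}$ and the free speaker. A message has one bit per literal occurrence, and each block consists of whole clauses. We call an occurrence *marked* if its bit is $1$.

Split the variables into $k$ groups of size at most $h$. Listener $i$ guesses an assignment to group $i$. It reads the last block and every block in which one of its variables occurs. It checks that each clause it reads has a marked literal, and that each marked literal on its own variables is true.

A satisfying assignment yields a solution by marking the true literals. Conversely, in a solution every clause has a marked literal, and the guessed assignments together make all marked literals true.

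**Size and time.** Listener $i$ stores its assignment, its position, and one bit for the current clause. It has at most $2^{h+1}(|J_i|s+1)$ states, with at most two transitions each. Since $\sum_i|J_i|\le k+us=O(kh)$, the total size is $O(kh^22^h)$. This is $o(C)$, because $C\ge k2^{h/(1-\eta)}$.

Lemma 13 applies by the choice of $u$ and $k$. After padding, it gives an instance with $C$ contributor states, $N\le2C$, $D=d(C)$, and $L=O(us)=O(n)$. By (2), we decide the original formula in time
$$2^{\eta n+o(n)}\big(2^{n/2}+2^{(1-\epsilon)n/(1-\eta)}\big)\le2^{(1-\epsilon/2+o(1))n}.$$
The saving does not depend on $\kappa$, which contradicts SETH. ∎

### Proof of Theorem 3(b)

Choose constants $\beta$ and $g$, with $g$ even, such that $2^\beta\le\binom g{g/2}$ and $g\le(1+\epsilon)\beta$. Split the $n$ variables of a $\kappa$-CNF into $\lceil n/\beta\rceil$ groups of size at most $\beta$. Give each group $g$ private values, and code its assignments injectively by subsets of $g/2$ of these values. Add one more value $\#=a^0$.

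The states of the contributor are the values, with $\#$ initial. For each $v\ne\#$, it has the transitions $\#\xrightarrow{?v}v$ and $v\xrightarrow{!v}v$. Thus $D=C\le(1+\epsilon)n+O(1)$.

The leader first chooses an assignment for each group and writes the values of its code. Then it writes $\#$. Next, for each clause, it chooses a group and an assignment to that group that satisfies the clause, and reads the values of its code. It ends in a final state with an $\varepsilon$-loop. The leader has polynomial size.

Contributors can reproduce exactly the values other than $\#$ that the leader has written. Codes of one group have equal size, so the leader can read a code only if it wrote that code. Hence the instance is positive, for either problem, if and only if the formula is satisfiable. An $O^*(2^{(1-\epsilon)C})$-time algorithm would solve $\kappa$-SAT in time $O^*(2^{(1-\epsilon^2)n})$ for every $\kappa$. ∎

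### Proof of Lemma 15

We first use a constant-size alphabet, with a letter for each $\Gamma\subseteq\mathbb D$ and a letter $\mathrm{check}_b$ for each $b\in V$. For $U\subseteq V$, let $H_U$ be the subgraph of $H$ with all free edges and the guarded edges whose labels are in $U$.

The speaker stores a pair $(v,U)$, initially $(\iota,\emptyset)$. It has three kinds of transitions.

1. Announce $\{b\}$ and take a $b$-edge of $H_U$.
2. Announce the set of labels inside the SCC of $v$ in $H_U$, and move to any vertex of this SCC.
3. Announce $\mathrm{check}_b$ for some $b\in V\setminus U$, and add $b$ to $U$.

It accepts if its last transition is of the first kind, takes an $a$-edge into $q$, and has $U=V$.

Each listener simulates a contributor from $q_C^0$. On the letter $\Gamma$, it follows any path, possibly empty, with labels in $\bigcup_{b\in\Gamma}\{\varepsilon,?b,!b\}$. On a check it does not move. The listener for $b\in V$ requires that its state at $\mathrm{check}_b$ can write $b$. The listener for $T\in\mathcal T$ requires that it ends in $T$.

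**(a)** Expand the speaker's run into a walk in $H$. For a transition of the second kind, traverse all edges of the SCC $C$ times and then move to the chosen vertex. Along the walk, update a set $S$ by the maps $f_b$, starting from $\{q_C^0\}$.

By induction on the message, $S$ contains the current states of all listeners, and $U\subseteq W(S)$. The first property holds because $C$ traversals let $S$ follow every simple path with the announced labels. The second follows from the checks. So every edge is enabled when it is taken. The walk yields an outcome with the required properties, and it is realizable by Lemma 11.

**(b)** Turn $\rho$ into a walk in $H$ as in the proof of Lemma 11, and announce its edges one by one. Insert $\mathrm{check}_b$ before the segment that starts with the first contributor write of $b$. The speaker accepts this message. The listeners accept it by behaving like the tokens in the proof of Lemma 9.

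Set the last edge aside. The checks split the rest of the walk into at most $D+1$ pieces with constant $U$. Within a piece, the walk visits each SCC of $H_U$ in one contiguous stretch. Replace each stretch by one transition of the second kind. The listeners can still follow the same paths.

The message now has length $O(L)$. We can pad it to a fixed length $O(L)$ by announcing $\emptyset$ at $\iota$.

**Size.** Unroll the automata to this length, and code the letters by bit strings of equal length. To process $\Gamma$, a listener enters a copy of $P_C$ in which the permitted transitions are labeled $\varepsilon$ and the others are deleted. We contract the $\varepsilon$-cycles. Each listener then has size $O(LN)$, and the speaker has size $L^{O(1)}$. ∎

### Proof of Theorem 5

Let $k=2D-2$. We reduce each of the two problems to $O(L)$ listener systems from Lemma 15, each with at most $k$ listeners.

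For LCR over $k$ values, take all $q\in F$, all $a$, and all $V$, with $\mathcal T=\emptyset$. By Lemma 15, the instance is positive if and only if one of these systems is solvable.

For LCL over $D$ values, take for all $q\in F$ and all $a$ the following systems:

- the system with $V=\mathbb D$ and $\mathcal T=\emptyset$, provided $(R,q,a)$ is recurrent;
- the systems with $V\ne\mathbb D$ and $\mathcal T$ a pattern at $(q,a)$ with at most $D-1$ members.

There are constantly many patterns at $(q,a)$. We find them by searching $M$ while recording the sets of written values and of reset values.

If one of the systems is solvable, Lemmas 15(a), 6, and 8(a) give a live computation. Conversely, take $\rho$ and the pattern from Lemma 8(b). If $V(\rho)=\mathbb D$, then $(R,q,a)$ is recurrent, and the first system is solvable by Lemma 15(b). Otherwise, the pattern has at most $D-1$ members, and a system of the second kind is solvable.

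Add listeners that accept everything until there are exactly $k$. By Lemma 13 with $u=1$ and $\Sigma=\{0,1\}$, each system can be turned into an LCR instance over $k$ values, and also into an LCL instance over $D$ values. These instances have leader size $L^{O(1)}$ and contributor size $L^{O(1)}N$. An $L^{O(1)}N^e$-time algorithm for either problem therefore yields one for the other. ∎
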